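# Texture Zeroes in Symmetric Quark Mass Matrices From a Weak to a Divergent Top-Yukawa Coupling at the GUT Scale

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify analytically the symmetric quark Yukawa matrices with five or more texture zeroes at the GUT scale Λ, for top-dominated MSSM running and every value of the top coupling λ_t up to its Landau pole. Present data leave at most three patterns, and none is a solution of Ramond, Roberts and Ross. Two of them are absent from the earlier lists of viable textures. We solve both and show that they reproduce all ten quark observables. Each requires |V_cb|² ≈ m_c/m_t at Λ, which at one loop puts the pole about two per cent above Λ. One keeps the down matrix of Desai and Roy and gives 19.4 ≲ m_s/m_d ≲ 24.1. For that down matrix, a nearly divergent λ_t is therefore a consequence of having five zeroes. In the strict limit λ_t(Λ) → ∞, symmetry forces no zero, and the largest possible number is exactly four.

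## I. INTRODUCTION

Six masses and four CKM parameters are all that can be measured of the up and down Yukawa matrices U and D. Relations among them appear if U and D are symmetric at the GUT scale, as SO(10) suggests, and have enough vanishing entries. Counting a pair of off-diagonal zeroes once, Ramond, Roberts and Ross (RRR) [1] found five acceptable patterns with five zeroes.

Desai and Roy [2] proposed a dynamical origin for one of these. They argued that symmetry and λ_t(Λ) = ∞, supplemented by D₁₁ = 0, lead to RRR solution 4,

$$U=\begin{pmatrix}0&\times&0\\ \times&\times&\times\\0&\times&\times\end{pmatrix},\qquad D=\begin{pmatrix}0&\times&0\\ \times&\times&0\\0&0&\times\end{pmatrix}.\tag{I.1}$$

This implies |V_ub/V_cb| = (m_u/m_c)^{1/2} [3], which now fails by a factor of two. Refs. [4,5] examined the failure and showed that a 13 entry can cure it; Kim, Raby and Schradin [5] retained RRR solutions 3 and 5.

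The most complete study of symmetric textures known to us is the numerical survey of Ludl and Grimus [6], who found six viable five-zero patterns. It was carried out at M_Z without running, as were the Hermitian analyses of Ref. [7]. Recent scans [8] drop the symmetry. These works do not determine which zeroes can coexist with a large or divergent λ_t.

We measure the strength of the top coupling by

$$\chi=\exp\Big(-\frac1{16\pi^2}\int_{\ln M_Z}^{\ln\Lambda}\lambda_t^2\,dt\Big),\qquad 0<\chi\le1,\tag{I.2}$$

so that λ_t(Λ) → ∞ means χ → 0. Three patterns will appear:

$$\text{I}:\quad U=\begin{pmatrix}0&\times&\times\\ \times&0&\times\\ \times&\times&\times\end{pmatrix},\quad D=\begin{pmatrix}0&\times&0\\ \times&\times&0\\0&0&\times\end{pmatrix},$$

$$\text{II}:\quad U=\begin{pmatrix}0&\times&0\\ \times&0&\times\\0&\times&\times\end{pmatrix},\quad D=\begin{pmatrix}0&\times&\times\\ \times&\times&0\\ \times&0&\times\end{pmatrix},\tag{I.3}$$

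$$\text{III}:\quad U=\begin{pmatrix}0&0&\times\\0&\times&\times\\ \times&\times&\times\end{pmatrix},\quad D=\begin{pmatrix}0&\times&0\\ \times&0&\times\\0&\times&\times\end{pmatrix}.$$

**Result.** Let U and D be complex symmetric at Λ and reproduce the data (III.1) under top-dominated one-loop MSSM running. Then:

(a) They have at most five zeroes. If they have five, the pattern is I, II or III, up to a permutation of families.

(b) Patterns I and II do reproduce the data, and only for χ = 0.48 ± 0.02. Pattern III requires χ > 0.6.

(c) Four zeroes are possible for every χ. Hence the maximum is exactly four as λ_t(Λ) → ∞.

No hierarchy among the entries is assumed. The accuracy of the derivation, and the exclusions that depend on present error bars, are stated in Section IV.

Pattern III is S₁₃ of Ref. [6] with families 2 and 3 interchanged. The other five patterns of that list are eliminated. Patterns I and II occur in neither Ref. [1] nor Ref. [6]. Each is the six-zero ansatz of Ref. [9] with one 13 entry added. The relation V_cb² = m_c/m_t and its preference for a large λ_t are known from that ansatz. What we add is the complete classification, and the proof that these two extensions fit the data and are the only possibilities at strong coupling.

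We shall repeatedly use one fact about a symmetric 2 × 2 matrix M. Let its singular values be m₁ < m₂, and let the lighter singular vector make an angle θ with axis 1. The masses carry arbitrary phases, so each modulus ranges between the two values

$$|M_{11}|:\ |m_1\cos^2\theta\mp m_2\sin^2\theta|,\qquad |M_{22}|:\ |m_2\cos^2\theta\mp m_1\sin^2\theta|,$$
$$|M_{12}|:\ (m_2\mp m_1)\sin\theta\cos\theta .\tag{I.4}$$

In particular, M₁₁ = 0 gives the see-saw relations tan²θ = m₁/m₂, |M₂₂| = m₂ − m₁ and |M₁₂|² = m₁m₂.

## II. RENORMALIZATION GROUP EQUATIONS UP TO THE POLE

With t = ln μ, the one-loop equations are

$$16\pi^2\frac{dU}{dt}=\big[-G_u+3UU^\dagger+DD^\dagger+3\,{\rm Tr}\,UU^\dagger\big]U,$$
$$16\pi^2\frac{dD}{dt}=\big[-G_d+3DD^\dagger+UU^\dagger+3\,{\rm Tr}\,DD^\dagger\big]D.\tag{II.1}$$

Here G_u and G_d are the gauge terms. They are family independent, as is the lepton trace, which we omit.

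Keep only λ_t among the Yukawa couplings in the brackets, and take U diagonal. It then stays diagonal. Put λ₀ = λ_t(M_Z), E(t) = exp(−∫G_u dt/8π²) and F(t) = ∫E dt, with both integrals starting at ln M_Z. The familiar solution [10] is

$$\lambda_t^2(t)=\frac{\lambda_0^2E(t)}{1-3\lambda_0^2F(t)/4\pi^2},\qquad \chi^{12}=1-\frac{\lambda_0^2}{\lambda_*^2},\tag{II.2}$$

where λ_* is the value of λ₀ that puts the pole at Λ. Up to overall factors,

$$U(\Lambda)\propto{\rm diag}(\chi^3,\chi^3,1)\,U(M_Z),\qquad D(\Lambda)\propto{\rm diag}(\chi,\chi,1)\,D(M_Z).\tag{II.3}$$

The neglected terms stay small all the way to the pole. Let χ(t) be (I.2) with upper limit t, so that λ_t² dt/16π² = −dχ/χ. We have λ_c/λ_t ∝ χ(t)³ and λ_b/λ_t ∝ χ(t)⁵, the latter up to a hypercharge factor below 1.03. Therefore

$$\int\frac{\lambda_c^2\,dt}{16\pi^2}\le\frac16\Big(\frac{\lambda_c}{\lambda_t}\Big)_{M_Z}^2,\qquad \int\frac{\lambda_b^2\,dt}{16\pi^2}\le0.11\Big(\frac{\lambda_b}{\lambda_t}\Big)_{M_Z}^2 .$$

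Both are at most about 0.003 for tan β ≤ 10, uniformly in χ.

A rotation of the right-handed fields makes the third row of D proportional to (0,0,1). One then reads off from (II.3) the known scaling laws [10], with relative errors of order |V_cb|². The ratios m_{u,c}/m_t are multiplied by χ³. The ratios m_{d,s}/m_b and the elements V_ub, V_cb, V_td, V_ts are multiplied by χ. The Cabibbo angle and the phase δ do not change.

## III. MASSES AND MIXING AT THE GUT SCALE

We use the values at M_Z compiled in Ref. [11] from PDG 2024 and UTfit 2023:

$$r_u\equiv \frac{m_u}{m_c}=1.98(5)\times10^{-3},\qquad \sqrt{r_d}\equiv\sqrt{\frac{m_d}{m_s}}=0.2241(13),$$
$$C\equiv\tan\theta_{12}=0.2310(8),\qquad R\equiv\Big|\frac{V_{ub}}{V_{cb}}\Big|=0.0882(21),\qquad\delta=1.139(23),\tag{III.1}$$
$$|V_{cb}|=0.04193(41),\qquad \frac{m_c}{m_t}=3.68(6)\times10^{-3},\qquad\frac{m_s}{m_b}=0.0188(3).$$

These imply T ≡ |V_td/V_ts| = 0.208(2). The quantities r_u, r_d, C, R, δ and T do not run. At Λ we define

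$$\epsilon=|V_{cb}|=0.0419\,\chi,\qquad x=\frac{m_c}{\epsilon^2m_t}=2.09(5)\,\chi,\qquad y=\frac{m_s}{\epsilon^2m_b}=\frac{10.7(3)}{\chi}.\tag{III.2}$$

For all χ ≤ 1 these obey

$$x\le2.2,\qquad y\ge10,\qquad\epsilon^2x\le0.004,\qquad\epsilon^2y\le0.02,\qquad\epsilon^2y^{3/2}\le0.065 .\tag{III.3}$$

## IV. THE FULL MATRICES AND THEIR ZEROES

### Symmetry alone

For any χ and any unitary W, set

$$U=W\,{\rm diag}(\lambda_u,\lambda_c,\lambda_t)\,W^T,\qquad D=WV\,{\rm diag}(\lambda_d,\lambda_s,\lambda_b)\,V^TW^T,$$

with the GUT-scale couplings and CKM matrix V. This pair is symmetric and runs down to the data. For generic W it has no zero, however small χ is.

The inference of Ref. [2] thus needs correcting. In the basis where U is diagonal, (II.3) gives D₃ⱼ(Λ) ∝ c₃ⱼ/χ and Dⱼ₃(Λ) ∝ cⱼ₃, where c is the low-energy matrix. Symmetry gives c₃ⱼ = χcⱼ₃. This sends c₃ⱼ to zero but leaves cⱼ₃ free. Setting cⱼ₃ = 0 as well would give V_ub = V_cb = 0.

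### Matrices with three zeroes

If the pair has at least five zeroes, one matrix has at least three. There are twenty ways of placing three zeroes.

- Six make the matrix singular.
- One has a vanishing diagonal. It can be rephased to a real traceless matrix, so m₃ = m₁ + m₂, which is excluded.
- The rest are the diagonal matrix, six matrices with a 2 × 2 see-saw block, and six of the Fritzsch form [12].

In the last group a fourth zero would produce a vanishing or a degenerate mass.

In each surviving form the heaviest singular vector lies close to a coordinate axis, which we call axis 3. For the block forms this follows from (I.4). The Fritzsch form can be rephased to a real matrix, whose only diagonal entry is the trace and so has modulus at least m₃ − m₂ − m₁.

The heaviest vector of the other matrix differs from this one by an angle of about ε. Its 33 entry is therefore nonzero. The hierarchy is thus a consequence of the zeroes.

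### A common parametrization

Write U in Takagi form, as a sum of terms vv^T over its singular vectors with complex coefficients. Take the top vector proportional to (ετ, 1), where τ has two components. The light vectors are then (**u**, −ετ†**u**) and (**c**, −ετ†**c**). Exactly,

$$U\propto\begin{pmatrix}\epsilon^2(A+\tau\tau^T)&\epsilon(\tau-\epsilon^2A\bar\tau)\\ \epsilon(\tau-\epsilon^2A\bar\tau)^T&1+\epsilon^4\tau^\dagger A\bar\tau\end{pmatrix},\qquad A=a_u\,\mathbf{uu}^T+a_c\,\mathbf{cc}^T.\tag{IV.1}$$

The same formula holds for D, with τ replaced by ξ and A by B = b_d **dd**^T + b_s **ss**^T. For i, j ∈ {1,2} the zeroes mean

$$U_{ij}=0\iff A_{ij}=-\tau_i\tau_j,\qquad U_{i3}=0\iff\tau_i=\epsilon^2(A\bar\tau)_i,\tag{IV.2}$$

and similarly for D.

We now drop relative corrections of order ε²|τ|² and ε²|ξ|². By the table below and (III.3), these never exceed 0.035, and they are below 10⁻³ for patterns I and II. The pairs (**u**, **c**) and (**d**, **s**) are then orthonormal bases related by the Cabibbo rotation, and

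$$|a_u|=xr_u,\quad|a_c|=x,\quad|b_d|=yr_d,\quad|b_s|=y.$$

The data do not constrain the phases of these four numbers.

Since V_ub = ε**u**†(ξ − τ) and V_cb = ε**c**†(ξ − τ), we may choose the phases of **u** and **c** so that

$$w\equiv\xi-\tau=R\,\mathbf u+\mathbf c .\tag{IV.3}$$

The orientation of the flavour axes is described by z = c₁/u₁. With N = (1 + |z|²)^{1/2},

$$|w_1|=\frac{|R+z|}{N},\qquad|w_2|=\frac{|1-R\bar z|}{N},\qquad \zeta(z)\equiv\Big|\frac{s_1}{d_1}\Big|=\Big|\frac{C+ze^{-i\delta}}{1-Cze^{-i\delta}}\Big|.\tag{IV.4}$$

Note that ζ(0) = C and ζ(−R) = T.

Let axis 1 be the one nearer to the lightest state of the three-zero matrix. A see-saw block can omit any one of the three masses, so there are five forms in all. For U, equations (I.4) and (IV.2) give:

| Form | Zeroes | Axis 1 | τ |
|---|---|---|---|
| Δ | 12, 13, 23 | along **u** | 0 |
| G₁ | 11, 12, 23 | along **u** | ∣τ₁∣² = xr_u, τ₂ = 0 |
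| G₂ | 22, 12, 13 | along **u** | τ₁ = 0, ∣τ₂∣² = x |
| S | 11, 13, 23 | ∣z∣ = √r_u | 0 |
| F | 11, 22, 13 | ∣z∣ = √r_u | ∣τ₂∣² = x(1 − r_u), ∣τ₁∣ = ε²x√r_u ∣τ₂∣ |

For D, replace (τ, x, r_u, **u**, |z|) by (ξ, y, r_d, **d**, ζ). In form F the first component is below 3 × 10⁻⁴ for U. For D it is not negligible, and we keep it:

$$\eta\equiv|\xi_1|=0.0134\sqrt\chi\le0.015 .\tag{IV.5}$$

### The classification

Appendix A takes each of the ten three-zero matrices in turn and finds the zeroes its partner can have. The partner never has three, and it has two only in patterns I, II and III. This proves (a).

Most cases fail by a wide margin. The five that rest on the present error bars are:

| Pattern | Requirement | Discrepancy |
|---|---|---|
| RRR 5 | x ≥ 2.94(21) | 3.9σ at χ = 1, more for smaller χ |
| U = G₂, D₁₁ = D₂₃ = 0 | x = 1 and C ≈ √r_d | 4σ |
| RRR 3 | x ≥ 3.4(2) | 6σ at χ = 1, more for smaller χ |
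| D = S, U₁₃ = U₂₂ = 0 | x ≳ 1 and T = √r_d | 6σ |
| D = Δ, two zeroes in U | x ≥ 0.9 and T ≥ 0.96 C | 6σ |

Some of these would reopen with the larger mass errors of PDG 2022. All of them need x ≥ 0.9, so the conclusion at the pole does not depend on them.

## V. SOLUTION OF THE PATTERNS AND THEIR PREDICTIONS

### Pattern I

Here ξ = 0 and τ = −w, and D₁₁ = 0 can be arranged exactly when ζ(z) = √r_d.

In the basis (**u**, **c**), the two flavour axes point along (1, z̄) and (−z, 1). The conditions U₁₁ = U₂₂ = 0 say that A + ww^T is a multiple of their symmetrized product:

$$\begin{pmatrix}a_u+R^2&R\\R&a_c+1\end{pmatrix}=p\begin{pmatrix}-2z&1-|z|^2\\1-|z|^2&2\bar z\end{pmatrix}.$$

The off-diagonal entry fixes p. With Z = 2z/(1 − |z|²), the diagonal entries give a_u = −R(R + Z) and a_c = −(1 − R Z̄). The phases of a_u and a_c are free, so pattern I is realized if and only if some z satisfies

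$$xr_u=R\,|R+Z|,\qquad x=|1-RZ|,\qquad\zeta(z)=\sqrt{r_d}.\tag{V.1}$$

Two sum rules follow. Since 1 − RZ = 1 + R² − R(R + Z), we have |x − 1 − R²| ≤ xr_u. That is,

$$\frac{m_c-m_u}{m_t}\le|V_{ub}|^2+|V_{cb}|^2\le\frac{m_c+m_u}{m_t}\qquad\text{at }\Lambda .\tag{V.2}$$

Thus 1.005 < x < 1.010, and χ = 0.481(13).

The ratio of the first two equations in (V.1) confines z to a closed curve. This curve is very nearly the circle |z + R/2| = r_u/2R. The third equation then gives, with endpoints accurate to one per cent,

$$\left|\ \sqrt{\frac{m_d}{m_s}}-\Big|\tan\theta_{12}-\tfrac12Re^{-i\delta}\Big|\ \right|\le\frac{1}{2R}\,\frac{m_u}{m_c}.\tag{V.3}$$

This rule is scale independent. On the full curve, ζ runs from 0.204, near z = −0.0469 − 0.0109i, to 0.227, near z = −0.0412 + 0.0109i. The prediction is therefore

$$19.4\lesssim m_s/m_d\lesssim24.1,\tag{V.4}$$

to be compared with the measured 19.9(2).

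The measured √r_d lies strictly inside this range, so (V.1) has a solution by continuity. The solution survives the neglected corrections of order 10⁻³. Substitution shows that one solution is z = −0.0346 + 0.0061i, with x = 1.006. After rephasing, it corresponds to

$$\frac{U}{\lambda_t}\simeq\begin{pmatrix}0&3.59\times10^{-5}e^{-0.114i}&1.087\times10^{-3}\\3.59\times10^{-5}e^{-0.114i}&0&0.0202\\1.087\times10^{-3}&0.0202&1\end{pmatrix},$$

$$\frac{D}{\lambda_b}\simeq\begin{pmatrix}0&2.02\times10^{-3}e^{1.17i}&0\\2.02\times10^{-3}e^{1.17i}&8.57\times10^{-3}&0\\0&0&1\end{pmatrix}.\tag{V.5}$$

Diagonalizing these matrices gives m_u/m_c = 1.98 × 10⁻³, |V_us| = 0.225, R = 0.088 and T = 0.208. For comparison, the texture (I.1), with the same number of zeroes, gives R = 0.044 and T = 0.224.

### Pattern II

Here |z| = √r_u and |τ₂|² = x(1 − r_u). The zero D₂₃ = 0 sets τ₂ = −w₂, to an accuracy of 10⁻³. By (IV.4),

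$$x=\frac{|1-Rz|^2}{1-r_u^2},\qquad\text{so}\qquad0.992\le x\le1.008 .\tag{V.6}$$

Again χ ≈ 0.48. The remaining zero requires B₁₁ = −w₁².

To satisfy it, choose z = √r_u e^{i(δ+φ)} with cos φ ≈ −0.236, for which ζ(z) = √r_d. The two terms of B₁₁ then have the same modulus yr_d|d₁|², which exceeds 0.47, and free phases. They can therefore add up to −w₁², whose modulus is below 0.02.

The common phase of a_u and a_c is still free, and we use it to set A₂₂ = −w₂². All five zeroes now hold. The two signs of φ give x = 1.008 and x = 0.994.

Appendix B shows that pattern III requires χ > 0.6, which completes (b).

### Four zeroes

Take U of form S with the z just chosen, so that ξ = w. The same choice of phases gives D₁₁ = 0, and this time there is no condition on x. Four zeroes are thus possible for every χ, which proves (c).

## VI. THE TOP COUPLING

Suppose that D has the form (I.1) and that there are five zeroes. By (a) the pattern is I, so χ ≈ 0.48, whatever was assumed about λ_t. Equation (II.2) then gives

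$$1-\frac{\lambda_0^2}{\lambda_*^2}\approx1.5\times10^{-4},\qquad\lambda_t(\Lambda)=\frac{\lambda_0\sqrt{E(\ln\Lambda)}}{\chi^6}\approx25,$$
$$\ln\frac{\Lambda_{\rm pole}}{\Lambda}\approx\frac{4\pi^2}{3\lambda_t^2(\Lambda)}\approx0.02 ,\tag{VI.1}$$

where we used the standard values λ_* ≈ 1.1 and √E ≈ 0.28. The same holds for pattern II. The implication proposed in Ref. [2] therefore works in the opposite direction: the zeroes place the top coupling at its quasi-fixed point.

A coupling of 25 is not perturbative, and the numbers in (VI.1) have meaning only at one loop. The list of patterns is more robust, because it uses the running only through (III.3).

Suppose the strong dynamics is supersymmetric and singles out only Q₃ and u₃ᶜ. By the non-renormalization theorem it rescales these fields, by factors χ_Q and χ_u. Then ε ∝ χ_Q, x = 2.09 χ_u/χ_Q and y = 10.7/χ_Q; at one loop χ_u = χ_Q² = χ². For any χ_u ≤ χ_Q ≤ 1 the bounds (III.3) hold. Statement (a) and the sum rules of Section V are then unchanged.

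We have not built a complete model. The quasi-fixed point needs small tan β, where the observed Higgs mass calls for very heavy stops or an additional quartic coupling. Either would modify the numerical relation between x and λ_t(Λ). At large tan β, threshold corrections rescale V_cb [11] and offer another route to x = 1, to which (VI.1) does not apply.

## VII. CONCLUSION

A divergent top coupling does not generate texture zeroes in symmetric Yukawa matrices, but it limits their number to four. At finite coupling at most three five-zero patterns remain. For χ ≤ 0.6 there are exactly two, and both select χ ≈ 0.48. Pattern I differs from the texture of Desai and Roy only by moving one zero from U₁₃ to U₂₂. It replaces their two relations by (V.2) and (V.3), and it fits the present data. We have not mapped the allowed region of pattern III at weaker coupling.

## Appendix A

We go through the three-zero forms, using (I.4), (III.3) and (IV.2)–(IV.5). Throughout, |w| = 1.004.

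### (i) U has three zeroes

In all five forms |z| ≤ √r_u. Axis 1 therefore makes an angle between 10.4° and 15.6° with **d**, and (I.4) gives

$$|B_{22}|\ge0.92\,y,\qquad0.168\,y\le|B_{12}|\le0.272\,y .$$

From ξ = w + τ and the table of forms, |ξ₁| ≤ 0.16 and |ξ₂| ≤ 2.5.

- D₂₂ = 0 needs |ξ₂|² ≥ 9.2, which is impossible.
- D₁₂ = 0 needs |ξ₁ξ₂| ≥ 1.68, which is impossible.
- D₁₃ = 0 needs |ξ₁| ≤ 0.0055|ξ₂| ≤ 0.014. In every form but G₁ we have |ξ₁| ≥ 0.043, since |w₁| ≥ (R − √r_u)/N. In G₁ we have |ξ₂| = 1 and |ξ₁| ≥ R − (xr_u)^{1/2}, so x ≥ 3.4 would be needed.

The last item removes RRR solutions 1, 2 and 3.

Only D₁₁ and D₂₃ can vanish. The zero D₂₃ = 0 gives |ξ₂| ≤ 0.001, hence |τ₂| ≈ |w₂| ≈ 1. So U is F or G₂. Form F is pattern II.

For G₂ we have z = 0 and x = 1, so y ≈ 22. Then D₁₁ = 0 requires

$$|\sin^2\theta_{12}-r_d\cos^2\theta_{12}|\le R^2/y=3.5\times10^{-4}.$$

This is essentially the Gatto–Sartori–Tonin relation [12]. The left side is measured to be (3.0 ± 0.7) × 10⁻³, so this case is excluded.

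### (ii) D is Δ, G₁ or G₂

The axes are **d** and **s**, so |w₁| = 0.205 and |w₂| = 0.983. From τ = ξ − w,

$$|\tau_1/\tau_2|=T\ \ (\Delta),\qquad|\tau_1/\tau_2|\ge0.5\ \ (G_1),\qquad|\tau_1/\tau_2|\le0.1\ \ (G_2).$$

In each case |τ₁| ≥ 0.2 and |τ₂| ≥ 0.98. Since |τ| ≤ √y + 1.01, the bounds (III.3) give

$$\epsilon^2x|\tau|\le0.02,\qquad\epsilon^2|\tau|^2\le0.035 .\tag{A.1}$$

Hence U₁₃ and U₂₃ are nonzero.

Two zeroes among U₁₁, U₁₂, U₂₂ would make |τ₁/τ₂| equal to one of |A₁₁/A₁₂|, |A₁₂/A₂₂| or |A₁₁/A₂₂|^{1/2}. By (I.4) with θ = θ₁₂, and because r_u/C² = 0.037, all three lie between 0.96 C and 1.04 C. This is the interval [0.222, 0.240], which none of the three forms reaches. So U has at most one zero.

For Δ, any such pair includes U₁₂ or U₂₂, and either zero needs x ≥ 0.9.

### (iii) D is S or F

Now ζ(z) = √r_d. Hence |z| ≤ tan(θ₁₂ + arctan √r_d) = 0.48 and N ≤ 1.11. The bounds (A.1) still hold.

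For S we have |τ₂| = |w₂| ≥ 0.86. For F we have |τ₂| ≥ 3.08 − 1.01 = 2.07. Thus U₂₃ ≠ 0 in both cases. For F we also have U₂₂ ≠ 0, because |τ₂|² > x ≥ |A₂₂|.

*Suppose U₁₃ = 0.* The first row of A has norm at most x(|z| + r_u)/N, so

$$N|\tau_1|\le\epsilon^2x|\tau|\,(|z|+r_u).\tag{A.2}$$

With |w₁| ≤ |τ₁| + η, this gives |R + z| ≤ 0.027, and so 0.06 ≤ |z| ≤ 0.12. Then (I.4) gives |A₁₁| ≥ 0.0015x and |A₁₂| ≥ 0.05x. On the other hand, (A.1) and (A.2) give |τ₁|² < 10⁻⁵x and |τ₁τ₂| < 0.005x.

Neither U₁₁ nor U₁₂ can therefore vanish. This removes RRR solution 4, the texture (I.1).

The only possible second zero is U₂₂, with D = S, and it needs x ≥ |w₂|² ≈ 1. For S we have ξ = 0 and |τ| ≈ 1, so (A.2) sharpens to |R + z| ≤ 4 × 10⁻⁴. Then T = ζ(−R) = √r_d to that accuracy, which the data exclude.

*Suppose U₁₃ ≠ 0.* The zeroes lie among U₁₁, U₁₂ and U₂₂, and they cannot be all three. For F the only pair is U₁₁ = U₁₂ = 0, which is pattern III.

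For S, write τ = τ_u **u** + τ_c **c**. If row i of A + ττ^T vanishes, then

$$a_uu_i=-\tau_i\tau_u,\qquad a_cc_i=-\tau_i\tau_c.\tag{A.3}$$

Since τ_u = −R and τ_c = −1, this implies |c_i/u_i| = r_u/R = 0.022.

- For i = 2 it contradicts |c₂/u₂| = 1/|z| ≥ 2.
- For i = 1, which is RRR solution 5, it gives |z| = r_u/R and xr_u = R|R + z|. Hence x ≥ R²/r_u − 1 = 2.94(21), against (III.3).

The remaining pair is U₁₁ = U₂₂ = 0, which is pattern I.

## Appendix B

For pattern III, put σ = |τ₁/u₁| and q = |τ_c|. Equation (A.3) with i = 1 reads

$$\sigma|\tau_u|=xr_u,\qquad\sigma q=x|z|.$$

Since τ₁/u₁ = τ_u + zτ_c, we have σ ≥ |z|q − |τ_u|. Multiplying by σ gives

$$\sigma^2(q^2-x)\le x^2r_u.\tag{B.1}$$

Also |R + z| = N|w₁| ≤ σ + Nη, so R ≤ σ + Nη + σq/x. Combining this with (B.1), and noting that q² > x below,

$$(R-N\eta)^2\,\frac{q^2-x}{(q+x)^2}\le r_u.\tag{B.2}$$

Finally, τ_c = **c**†ξ − 1 implies

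$$q\ge\frac{\sqrt{y(1-r_d)}-|z|\eta}{N}-1.\tag{B.3}$$

Now let χ ≤ 0.6, so that x ≤ 1.26, y ≥ 17.8 and η ≤ 0.0105. With N ≤ 1.11, (B.3) gives q ≥ 2.69, and (B.1) gives σ ≤ 0.023. Therefore |z| ≤ R + σ + Nη ≤ 0.123, and N ≤ 1.008. Using (B.3) once more, q ≥ 3.07.

The left side of (B.2) increases with q and decreases with x. It is therefore at least 2.6 × 10⁻³, with an uncertainty of about six per cent, while r_u = 1.98(5) × 10⁻³. As χ → 0 the lower bound tends to R² ≈ 4r_u. Pattern III is thus excluded for all χ ≤ 0.6.
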